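\documentclass{article}
\usepackage{amssymb,amsmath,a4wide}
\numberwithin{equation}{section}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\overline{F}}

\begin{document}

\begin{center}
{\Large NAHM'S EQUATIONS, CLUSTERS OF POINTS AND UNORDERED FLAGS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This paper uses an ordinary differential equation to answer a question in homotopy theory. Let $F_n=U(n)/T^n$ be the flag manifold and let $\F_n=F_n/\Sigma_n$ be the space of \textbf{unordered flags}. Its points are the decompositions of $\C^n$ into $n$ orthogonal lines, taken in no particular order. Direct sum gives a product on
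\begin{equation}
\F=\coprod_{n\geq 0}\F_n ,\label{1.1}
\end{equation}
and one may ask how commutative this product is. In the language of operads, for which $d$ is $\F$ an \textbf{$E_d$-algebra}? Such a structure multiplies $k$ elements placed at distinct points of $\R^d$, coherently when configurations are inserted into one another.

The case $n=2$ suggests the answer $d=3$, since $\F_2=\R P^2$ is also the space of directions of an unordered pair of points in $\R^3$. For general $n$ one is led to the problem of Berry and Robbins \cite{BR}, which asks for $\Sigma_n$-equivariant maps
\begin{equation}
C_n(\R^3)\rightarrow F_n \label{1.2}
\end{equation}
from the space of configurations of $n$ ordered points. Atiyah \cite{At} constructed such maps. He also proposed a formula in terms of polynomials, which behaves well when the points fall into clusters but requires a certain determinant to be non-zero. Atiyah and Sutcliffe \cite{AS} made stronger conjectures about this determinant. Its non-vanishing was proved for $n=4$ in \cite{EN}, while the Minkowski space version of the conjecture has been disproved \cite{Liu}.

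Guerra and Salvatore \cite{GS} showed that a conjecture of Atiyah and Sutcliffe would make $\F$ an $E_3$-algebra, and its real analogue $\F(\R)$ an $E_2$-algebra. They supported this with calculations in homology, but the existence of the two structures remained conditional. We shall construct them without any hypothesis, and with rotational symmetry. Let $\FM_d$ be the Fulton--MacPherson operad, which is a model of $E_d$, and let $SO(3)$ act on $\F_n$ through the irreducible representation of $SU(2)$ on $\C^n$.

\medskip\noindent\textbf{Theorem A.} \emph{The space $\F$ is an algebra over $\FM_3$, and all the operations are $SO(3)$-equivariant. The subspace $\F(\R)$ of real unordered flags is an algebra over the suboperad $\FM_2$, and these operations are $SO(2)$-equivariant. The first structure does not extend to an $E_4$-structure, nor the second to an $E_3$-structure.}
\medskip

Thus the two spaces are \textbf{framed} $E_3$- and $E_2$-algebras in the sense of \cite{SW}, and their group completions are respectively a triple and a double loop space \cite{May}. The operations are canonical and the operad identities hold exactly.

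The idea comes from Atiyah and Bielawski \cite{AB}. They obtained a map \eqref{1.2}, and its analogue for every compact Lie group $G$, from the unique solution of \textbf{Nahm's equations} on the half-line with a principal pole at $0$ and a given regular commuting triple at $\infty$. An operad action needs two further things. The points must be allowed multiplicities, and we must know exactly what happens as they collide. The solutions needed for the first are available from \cite{Biq,Kov,Bie1}. The second is our main analytic result, Theorem B of \S3. It holds for every $G$, and says that the map of \cite{AB} factorizes through a chain of Levi subgroups, with one factor for each length scale in the configuration.

In \S2 we describe the solutions that we use. In \S3 we define the basic map and state the factorization theorem. In \S4 we specialize to $U(n)$ and construct the operad actions. In \S5 we calculate their effect on homology, prove that they cannot be extended, and compare with \cite{GS}. Two analytic statements, Proposition 2 and Theorem B, are used in these sections without proof. Their proofs are collected in \S6.

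\section{Nahm's Equations and Levi Subgroups}

Let $G$ be a compact connected Lie group, with an invariant inner product on its Lie algebra $\g$. For a quadruple $T=(T_0,T_1,T_2,T_3)$ of $\g$-valued functions on $(0,\infty)$ put
\begin{equation}
\N(T)_i=\dot T_i+[T_0,T_i]+[T_j,T_k],\label{2.1}
\end{equation}
where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Nahm's equations are $\N(T)=0$. They are preserved by rotations of $(T_1,T_2,T_3)$, by the dilations $T(t)\mapsto \ell T(\ell t)$, by the addition of a constant central triple, and by the gauge transformations
\[
T_0\mapsto \Ad(g)T_0-\dot gg^{-1},\qquad T_i\mapsto \Ad(g)T_i .
\]

Suppose that $T_0$ is integrable on $(0,\infty)$, and let $g_T$ solve $\dot g=gT_0$ with $g(0)=1$. We write $\widetilde T$ for the transform of $T$ by $g_T$, so that $\widetilde T_0=0$, and we call
\[
\hol(T)=g_T(\infty)\in G
\]
the \textbf{holonomy} of $T$. In the bi-invariant metric of $G$ we have
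\begin{equation}
\operatorname{dist}\bigl(\hol(T),\hol(T')\bigr)\leq\int_0^\infty|T_0-T_0'|\,dt.\label{2.2}
\end{equation}

A triple $\sigma$ with $\sigma_i=[\sigma_j,\sigma_k]$ determines a homomorphism $\rho:SU(2)\rightarrow G$. It is \textbf{principal} if $\sigma_2+\sqrt{-1}\sigma_3$ is a regular nilpotent element. The centralizer of a principal triple is the centre $Z(G)$ \cite{Ko1}. When $G$ is a torus the principal triple is $0$.

Now let $\tau$ be any commuting triple in $\g$. Its centralizer $L$ is the centralizer of a torus, so it is connected. We call such groups \textbf{Levi subgroups}. If $\sigma'$ is a principal triple of $\fl$, then
\begin{equation}
M_0=0,\qquad M_i=\tau_i+\sigma_i'/t\label{2.3}
\end{equation}
solves Nahm's equations. We call it a \textbf{model solution}. Given a principal triple $\sigma$ of $\g$, we say that a solution $T$ \textbf{joins $\sigma$ to $(\tau,\sigma')$} if
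\begin{equation}
\begin{tabular}{ll}
(a) & $T_0$ and the $T_i-\sigma_i/t$ are bounded as $t\rightarrow0$,\\
(b) & $T-M=O(t^{-1-\delta})$ as $t\rightarrow\infty$, for some $\delta>0$.
\end{tabular}\label{2.4}
\end{equation}

\medskip\noindent\textbf{Proposition 1} (\cite{Biq,Kov,Bie1}). \emph{For all $\sigma,\tau,\sigma'$ as above there is a solution joining $\sigma$ to $(\tau,\sigma')$.}
\medskip

Let us recall how this is contained in those papers. After a rotation we may suppose that $\tau_2+\sqrt{-1}\tau_3$ has centralizer $\fl^\C$. Biquard and Kovalev, extending Kronheimer \cite{Kr1,Kr2}, identify the moduli space of solutions on $[1,\infty)$ satisfying (b) with the complex adjoint orbit $\mathcal O$ of
\[
(\tau_2+\sqrt{-1}\tau_3)+(\sigma_2'+\sqrt{-1}\sigma_3').
\]
Bielawski shows that imposing the pole (a) replaces $\mathcal O$ by its intersection with the Slodowy slice of $\sigma$. Here $\mathcal O$ is regular and the slice is Kostant's, so the intersection is one point \cite{Ko2}. When $\tau$ is regular, $L$ is a torus and we have the solution used in \cite{AB}.

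We shall need uniqueness under boundary conditions much weaker than \eqref{2.4}.

\medskip\noindent\textbf{Proposition 2.} \emph{Let $T$ join $\sigma$ to $(\tau,\sigma')$. Let $S$ be any solution on $(0,\infty)$ such that $S_0$ is integrable and}
\[
\liminf_{t\rightarrow0}\ t\sum_{i=1}^3|S_i-\sigma_i/t|=0,\qquad
\liminf_{t\rightarrow\infty}\ t\sum_{i=1}^3|S_i-M_i|=0 .
\]
\emph{Then $\widetilde S=\widetilde T$ and $\hol(S)\in\hol(T)Z(L)$.}

\section{The Main Construction}

By Propositions 1 and 2 there is a well-defined element
\begin{equation}
\Theta_G(\tau,\sigma')=\hol(T)\in G/Z(L),\label{3.1}
\end{equation}
where $T$ is any solution joining $\sigma$ to $(\tau,\sigma')$. We omit $\sigma'$ when it has been fixed. For regular $\tau$ this is the point of the flag manifold found in \cite{AB}. For singular $\tau$ it lies in $G/Z(L)$ rather than in $G/L$, because the term $\sigma'/t$ retains a frame for the semisimple part of $L$. This extra information is what will allow us to compose.

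Each symmetry of the equations gives a property of $\Theta$.

\begin{enumerate}
\item[(a)] $\Theta$ is natural for isomorphisms of groups and is compatible with products. For $h\in G$,
\[
\Theta_G(\Ad(h)\tau,\Ad(h)\sigma')=\Theta_G(\tau,\sigma')h^{-1}.
\]
For this we apply a gauge transformation equal to $1$ near $0$ and to $h$ near $\infty$.

\item[(b)] $\Theta_G(\ell\tau+b)=\Theta_G(\tau)$ for $\ell>0$ and any central triple $b$. If $\tau$ is central and $\sigma'=\sigma$, then $\Theta_G(\tau)=1$.

\item[(c)] Let $\rho,\rho'$ be the homomorphisms defined by $\sigma,\sigma'$, and let $A\in SU(2)$ act on triples by rotation. Then
\begin{equation}
\Theta_G(A\tau)=\rho(A)\,\Theta_G(\tau)\,\rho'(A)^{-1}.\label{3.2}
\end{equation}
For this we rotate the solution, and then restore $\sigma$ and $\sigma'$ by a gauge transformation equal to $\rho(A)$ near $0$ and to $\rho'(A)$ near $\infty$.
\end{enumerate}

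We now let $\tau$ degenerate. Fix a maximal torus with Lie algebra $\h$, and a chain of Levi subgroups containing it,
\[
G=L_0\supset L_1\supset\dots\supset L_r .
\]
Choose a principal triple $\sigma^p$ in each $\fl_p$, with $\sigma^0=\sigma$. For $1\leq p\leq r$ let $c_p\in\h^3$ have centralizer $L_p$ in $L_{p-1}$.

Consider a sequence $\tau^m\in\h^3$ whose terms all have centralizer $L_r$. We say that it has \textbf{profile} $(c_1,\dots,c_r)$ if there are scales $\ell_p=\ell_p^m>0$ such that, as $m\rightarrow\infty$,
\begin{equation}
\ell_{p+1}/\ell_p\rightarrow0,\qquad
\alpha(\tau^m)/\ell_p\rightarrow\alpha(c_p)\quad\text{for every root $\alpha$ of $L_{p-1}$}.\label{3.3}
\end{equation}
Every sequence with constant centralizer has a subsequence with a profile. To find it, take $\ell_p$ to be the largest $|\alpha(\tau^m)|$ over the roots of $L_{p-1}$, extract a limit $c_p$, and let this define $L_p$.

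\medskip\noindent\textbf{Theorem B.} \emph{If $\tau^m$ has profile $(c_1,\dots,c_r)$, then in $G/Z(L_r)$}
\begin{equation}
\Theta_G(\tau^m,\sigma^r)\longrightarrow
\Theta_{L_0}(c_1,\sigma^1)\,\Theta_{L_1}(c_2,\sigma^2)\cdots\Theta_{L_{r-1}}(c_r,\sigma^r),\label{3.4}
\end{equation}
\emph{where the $p$-th factor is formed with the pole $\sigma^{p-1}$.}
\medskip

The product makes sense because $Z(L_p)$ commutes with all later factors and lies in $Z(L_r)$. No relation between the rates at which the ratios $\ell_{p+1}/\ell_p$ tend to zero is assumed. The case $r=1$ says that $\Theta_G$ is continuous on each stratum of $\h^3$.

The reason for \eqref{3.4} is that a solution at time $t$ only distinguishes points which are more than about $1/t$ apart. It therefore resolves the configuration in stages, at the times $1/\ell_1\ll\dots\ll1/\ell_r$. Between two stages it stays close to a model solution, whose pole is the starting point for the next stage. These intermediate periods can be arbitrarily long on a logarithmic scale, and the main point of the proof is that they contribute no holonomy in the limit.

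\section{The operad picture}

Let $V_n=S^{n-1}(\C^2)$ be the irreducible $n$-dimensional unitary representation $\rho_n$ of $SU(2)$, with its triple $\sigma^{(n)}$, and put $V_0=0$. We regard $\F_n$ as the space of unordered flags in $V_n$.

Let $I$ be a finite set with positive weights $n_i$ of sum $n$, and let $x=(x_i)_{i\in I}$ be a configuration of distinct points in $\R^3$. On $E=\bigoplus V_{n_i}$ we have the triples
\[
\tau=\bigoplus\sqrt{-1}\,x_i,\qquad \sigma'=\bigoplus\sigma^{(n_i)}.
\]
The centralizer of $\tau$ is $\prod U(V_{n_i})$, in which $\sigma'$ is principal. Choose a unitary map $\varphi:E\rightarrow V_n$, use it to carry these triples to $V_n$, and compose \eqref{3.1} with $\varphi$. By \S3(a) the result is independent of $\varphi$. We obtain a unitary map
\begin{equation}
\Theta(x):\bigoplus_{i\in I}V_{n_i}\longrightarrow V_n,\label{4.1}
\end{equation}
\textbf{defined up to a scalar on each summand}. It is compatible with relabelling the points. By \S3(b) it is unchanged by translations and dilations, and it is the identity when there is one point.

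We recall the Fulton--MacPherson operad \cite{GJ,Sal}. For $|I|\leq1$ the space $\FM_d(I)$ is a point. For $|I|\geq2$ it is a compact manifold with corners, whose interior consists of the configurations in $\R^d$ modulo translations and dilations. A general point is a rooted tree with leaves $I$, in which each vertex has at least two incoming edges and carries such a configuration, indexed by those edges. A sequence of interior points converges to this tree if, for every vertex, the cluster of points above it converges after translation and rescaling to the configuration at that vertex. Composition is the grafting of trees, and composition with $\FM_d(\emptyset)$ forgets a point.

Give each edge of a tree the total weight of the leaves above it. Every vertex then supplies a map \eqref{4.1}, and we define $\Theta$ of the tree to be their composite. It is again defined up to a scalar on each $V_{n_i}$. By construction
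\begin{equation}
\Theta\bigl(x\circ(y_i)_{i\in I}\bigr)=\Theta(x)\circ\bigoplus_{i\in I}\Theta(y_i).\label{4.2}
\end{equation}

We claim that
\begin{equation}
\textbf{$\Theta$ is continuous on $\FM_3(I)$.}\label{4.3}
\end{equation}
The interior is dense and the spaces concerned are compact and metrizable. It is therefore enough to show that, whenever interior points $x^m$ converge to a point $x$, some subsequence of $\Theta(x^m)$ converges to $\Theta(x)$.

Pass to a subsequence along which the ratio of the diameters of any two clusters of $x$ has a limit in $[0,\infty]$. The vertices then fall into levels $1,\dots,r$, according to their orders of magnitude $\ell_1\gg\dots\gg\ell_r$. Each vertex has a later level than its parent. Let $L_p$ be the product of the unitary groups of the clusters which remain when the vertices of the first $p$ levels have been resolved. Each such cluster spans a subspace of $E$, which we identify with some $V_k$ in order to define $\sigma^p$.

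The triples $\tau^m$ now have a profile. On a block of $L_{p-1}$ belonging to a vertex of level $p$, the triple $c_p$ is the configuration at that vertex, up to translation and dilation. On the other blocks it is central. By \S3(a) and (b), the $p$-th factor in \eqref{3.4} is the direct sum of the maps \eqref{4.1} for the vertices of level $p$ and the identity on the other blocks. The product of these factors is $\Theta(x)$, so Theorem B gives \eqref{4.3}.

If some of the weights are zero, we first forget the corresponding points. Forgetting is continuous and compatible with grafting, so \eqref{4.2} and \eqref{4.3} remain true.

Given unordered flags $f_i$ in $V_{n_i}$, their union is an unordered flag in $\bigoplus V_{n_i}$, and the scalar ambiguity in $\Theta(x)$ does not move any of its lines. We can therefore define
\begin{equation}
\FM_3(I)\times\prod_{i\in I}\F_{n_i}\rightarrow\F_n,\qquad
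\bigl(x,(f_i)\bigr)\mapsto\Theta(x)\Bigl(\bigcup f_i\Bigr).\label{4.4}
\end{equation}
These maps are continuous by \eqref{4.3} and associative by \eqref{4.2}. They respect relabelling, and the point $\F_0$ is a unit. By \eqref{3.2} they are $SO(3)$-equivariant. This proves the first assertion of Theorem A. Since $U(n)$ is connected, the underlying product is homotopic to the direct sum.

For the real case use the standard basis of $V_n$, in which $\sigma_2^{(n)}$ is real while $\sigma_1^{(n)}$ and $\sigma_3^{(n)}$ are imaginary, and choose $\varphi$ real. The map
\[
(T_0,T_1,T_2,T_3)\mapsto(\bar T_0,-\bar T_1,\bar T_2,-\bar T_3)
\]
preserves Nahm's equations, fixes $\sigma$ and $\sigma'$, and conjugates the holonomy. It reflects the configuration in the plane where the second coordinate vanishes. For configurations in this plane, and so for all $x\in\FM_2(I)$, it follows that $\overline{\Theta(x)}$ and $\Theta(x)$ differ by a scalar on each summand. Hence \eqref{4.4} takes real flags to real flags. The rotations of the plane are generated by the real matrices $\sigma_2^{(n)}$. This proves the second assertion of Theorem A.

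Three special cases are worth recording.

\begin{enumerate}
\item[(a)] If all $n_i=1$, then $\Theta$ is the map \eqref{1.2} of \cite{AB}. By \eqref{4.3} it extends continuously to the Fulton--MacPherson compactification, and \eqref{4.2} gives its boundary values. It therefore has an exact cluster decomposition, of the kind that \cite{At,AS} discuss for the polynomial formula.

\item[(b)] For two points of weight $1$ we get an $SO(3)$-equivariant map from $\FM_3(2)=S^2$ to $F_2=S^2$. It must be plus or minus the identity. It restricts to a homeomorphism from $\FM_2(2)=S^1$ onto the real flags.

\item[(c)] Formula \eqref{4.4} applies equally to ordered flags. It makes the symmetric sequence $(F_n)$ a left module over $\FM_3$.
\end{enumerate}

\section{Relation with Guerra--Salvatore}

We first finish the proof of Theorem A. Suppose that the structure on $\F$ extended to an $E_4$-structure. Multiplying the point $\F_1$ by itself would give a map
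\[
\FM_4(2)/\Sigma_2=\R P^3\rightarrow\F_2=\R P^2 .
\]
By \S4(b) its restriction to $\R P^2$ would be a homotopy equivalence. The generator of $H^1(\R P^2;\mathbb Z/2)$, whose cube is zero, would then pull back to a class with non-zero cube. This is impossible. In the real case the same argument applies to a map $\R P^2\rightarrow\R P^1$, with squares in place of cubes.

Guerra and Salvatore found that their conditional structure lifts an exotic $E_3$-structure on the free $E_\infty$-algebra generated by $BU(1)$. In our construction the departure from the ordinary direct sum comes from the scalar ambiguity in \eqref{4.1}. This ambiguity defines line bundles $\mathcal L_i$ on $\FM_3(I)$, together with an isomorphism
\[
\bigoplus_{i\in I}\mathcal L_i\otimes V_{n_i}\cong V_n .
\]
Let $\omega_{ij}=-\omega_{ji}$ be the pull-back of the generator of $H^2(S^2)$ by the direction of $x_i-x_j$. For a suitable orientation of $S^2$,
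\begin{equation}
c_1(\mathcal L_i)=\sum_{j\neq i}n_j\,\omega_{ij}.\label{5.1}
\end{equation}
For weights $1$ these are the classes familiar from the Gibbons--Manton metric \cite{Bie2}.

To prove \eqref{5.1}, recall that $H_2(\FM_3(I))$ is spanned by the spheres on which two points, infinitely close together, revolve about one another. By \eqref{4.2} we are reduced to the case of two points. Here the $\mathcal L_i$ are $SU(2)$-equivariant line bundles on $S^2$. Put the points on the third axis. The circle fixing this axis acts on $\mathcal L_1\otimes V_{n_1}$ and $\mathcal L_2\otimes V_{n_2}$ with two strings of consecutive weights, which together make up the weights of $V_n$. So $\mathcal L_1$ and $\mathcal L_2$ have weights $\pm n_2$ and $\mp n_1$.

It remains to see that the sign does not depend on $n_1,n_2$. By Proposition 2 the solution $\widetilde T$ is invariant under the circle. In a basis of $V_n$ ordered by decreasing weight, $\sqrt{-1}\,\widetilde T_3$ is therefore diagonal, with entries $h_k$, and $\widetilde T_1+\sqrt{-1}\,\widetilde T_2$ has entries $b_k$ just above the diagonal and no others. The $b_k$ are non-zero because of the pole, and
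\[
\dot b_k=-(h_k-h_{k+1})b_k .
\]
They are bounded at $\infty$, so $h_k(\infty)\geq h_{k+1}(\infty)$. Thus the order of the two strings is determined by the order of the two points on the axis. This proves \eqref{5.1}.

We can now read off the operations in rational homology for the ordered flags. Identify $H^*(F_n;\mathbb Q)$ with the coinvariant algebra, and dually $H_*(F_n;\mathbb Q)$ with the harmonic polynomials. Under the map $S^2\times F_{n_1}\times F_{n_2}\rightarrow F_{n_1+n_2}$, the Chern classes of the first $n_1$ lines are shifted by $n_2\omega_{12}$ and the others by $-n_1\omega_{12}$. Dualizing, the product of harmonic polynomials $f(y)$ and $g(z)$ is $f(y)g(z)$, and their Browder bracket is
\begin{equation}
\{f,g\}=\Bigl(n_2\sum_a y_a-n_1\sum_b z_b\Bigr)f(y)\,g(z).\label{5.2}
\end{equation}

Nothing here uses, or bears on, the conjectures of \cite{At,AS}. We have not tried to compare our operations with the polynomial ones of \cite{GS} in the cases where the latter are defined.

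\section{Analytic details}

We first prove Proposition 2. We then show how to correct an approximate solution while controlling its holonomy, and deduce Theorem B. The letter $C$ denotes a constant which may change from line to line.

\subsection*{Proof of Proposition 2}

The local analysis at a pole follows \cite{Hi,Kr2}. Define a symmetric operator on $\g^3$ by
\[
(B\xi)_i=-[\sigma_j,\xi_k]-[\xi_j,\sigma_k].
\]
Decompose $\g$ under $\rho$. A summand of spin $s$ contributes components of spins $s+1$, $s$ and $s-1$ to $\g\otimes\R^3$, on which $B$ has the eigenvalues
\begin{equation}
s,\qquad -1,\qquad -s-1\label{6.1}
\end{equation}
respectively. For $s=0$ only the first occurs. The $(-1)$-eigenspace is the tangent space to the $G$-orbit of $\sigma$.

As a function of $\log t$, the triple $X=t\widetilde S$ follows the gradient flow of
\[
\tfrac12|X|^2-\langle X_1,[X_2,X_3]\rangle .
\]
Since $g_S(0)=1$, our hypothesis makes $\sigma$ a limit point of $X$ as $t\rightarrow0$. By {\L}ojasiewicz's theorem on analytic gradient flows \cite{Lo}, $X$ converges to $\sigma$. The Hessian at $\sigma$ is $1+B$, so the orbit of $\sigma$ is a non-degenerate critical manifold, and the convergence is exponential in $\log t$. Thus
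\[
\widetilde S-\sigma/t=O(t^{\epsilon-1})
\]
for some $\epsilon>0$. The same estimate holds for $\widetilde T$.

The difference $\xi=\widetilde S-\widetilde T$ consequently satisfies a linear equation
\[
\dot\xi=\bigl(B/t+O(t^{\epsilon-1})\bigr)\xi .
\]
Suppose that $\xi\neq0$. By Levinson's theorem \cite[Ch.~3]{CL}, $\xi=t^\mu(q+o(1))$ as $t\rightarrow0$, where $q\neq0$ is an eigenvector of $B$ with eigenvalue $\mu$. Since $\xi=O(t^{\epsilon-1})$ we have $\mu>-1$. By \eqref{6.1}, $\mu=s\geq0$ and $q$ lies in the spin $s+1$ part of $W_s\otimes\R^3$, where $W_s$ is the sum of the spin $s$ summands of $\g$.

Let $\nu\in\C^3$ be a null vector, and choose $\nu'$ with $\nu'\times\nu=\nu$. Nahm's equations give the Lax equation
\[
\frac{d}{dt}\,(\nu\cdot\widetilde S)=-[\nu'\cdot\widetilde S,\nu\cdot\widetilde S].
\]
So for every invariant polynomial $P$ the function $P(\nu\cdot\widetilde S)$ is constant. The hypothesis at $\infty$ shows that its value is $P(\nu\cdot\tau)$, and the same is true for $\widetilde T$. Take $P$ homogeneous of degree $s+1$ and let $t\rightarrow0$ in $P(\nu\cdot\widetilde S)-P(\nu\cdot\widetilde T)=0$. We obtain
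\begin{equation}
\langle\nabla P(\nu\cdot\sigma),\nu\cdot q\rangle=0\qquad\text{for all null $\nu$}.\label{6.2}
\end{equation}

For $\nu\neq0$ the element $\nu\cdot\sigma$ is regular nilpotent. By Kostant \cite{Ko2}, the gradients of the basic invariants at this element form a basis of its centralizer. Hence, as $P$ runs over the basic invariants of degree $s+1$, the equivariant maps $\nu\mapsto\nabla P(\nu\cdot\sigma)$ span irreducible modules whose direct sum is $W_s^\C$. For each of these modules $W$, the left side of \eqref{6.2} defines a non-zero equivariant map from $W\otimes\C^3$ to the polynomials of degree $s+1$ on the null cone. These polynomials form the irreducible representation of spin $s+1$, so the map is injective on the spin $s+1$ component. Therefore \eqref{6.2} forces $q=0$. This contradiction proves that $\widetilde S=\widetilde T$.

Put $\kappa=g_T^{-1}g_S$, so that $\Ad(\kappa)S_i=T_i$. Along some sequence $t\rightarrow\infty$ we have
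\begin{equation}
\Ad(\kappa)M_i=M_i+o(1/t).\label{6.3}
\end{equation}
In particular $\kappa(\infty)$ fixes $\tau$, and so lies in $L$. Write $\kappa=\exp(w)\,l$ with $l\in L$ and $w\in\fl^\perp$ tending to $0$. The $\fl^\perp$-component of \eqref{6.3} is
\[
[w,\tau_i]+O(|w|^2+|w|/t)=o(1/t).
\]
Since $\tau$ has centralizer $\fl$, this gives $w=o(1/t)$. The $\fl$-component then gives $\Ad(l)\sigma'\rightarrow\sigma'$. Thus $\kappa(\infty)$ centralizes a principal triple of $L$, and lies in $Z(L)$. This completes the proof.

\subsection*{Correcting an approximate solution}

We use Taubes's method \cite{JT} of solving for a correction in the image of the adjoint of the linearized equation. The norm
\[
\|f\|=\int_0^\infty t\,|f(t)|\,dt
\]
is chosen so that $\|\N(U)\|$ is invariant under dilations. As a result the constants below do not depend on the scales in the configuration.

Call a model solution \eqref{2.3} \textbf{separated} on an interval if, throughout that interval,
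\begin{equation}
\sum_{i=1}^3|[M_i,w]|^2\geq|w|^2/t^2\qquad\text{for all $w$ orthogonal to the centre $\z$ of $\fl$}.\label{6.4}
\end{equation}

\medskip\noindent\textbf{Lemma.} \emph{There are constants $\epsilon_0,C>0$, depending only on $\g$, with the following property. Let $U$ be a smooth quadruple on $(0,\infty)$ with $\epsilon=\|\N(U)\|\leq\epsilon_0$. Then there is a solution $U+a$ of Nahm's equations such that}
\begin{equation}
\int_0^\infty t\,|a|^2\,dt\leq C\epsilon^2.\label{6.5}
\end{equation}
\emph{Moreover, on every interval $(t_1,t_2)$, $0\leq t_1<4t_1\leq t_2\leq\infty$ or $t_1=0$, on which $U$ is a separated model solution,}
\begin{equation}
\int_{2t_1}^{t_2/2}|a_0|\,dt\leq C\epsilon.\label{6.6}
\end{equation}

\noindent\emph{Proof.} Put $D_0=d/dt+\ad U_0$ and $D_i=\ad U_i$. Then
\[
\N(U+a)=\N(U)+da+Q(a),
\]
where
\[
(da)_i=D_0a_i-D_ia_0+D_ja_k-D_ka_j,\qquad Q(a)_i=[a_0,a_i]+[a_j,a_k].
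\]
The formal adjoint of $d$ is given on triples $u$ by
\[
(d^*u)_0=\sum_{i=1}^3D_iu_i,\qquad (d^*u)_i=-D_0u_i+D_ju_k-D_ku_j .
\]
Since $[D_0,D_i]+[D_j,D_k]=\ad\N(U)_i$, we find
\begin{equation}
dd^*u=\Delta u+\N(U)\times u,\qquad \Delta=-D_0^2-D_1^2-D_2^2-D_3^2,\label{6.7}
\end{equation}
where $(\N\times u)_i=[\N_j,u_k]-[\N_k,u_j]$.

If $\Delta u=f$, then computing the second derivative of $|u|^2$ gives Kato's inequality
\begin{equation}
|u|''\geq\frac{1}{|u|}\sum_{i=1}^3|D_iu|^2-|f|\label{6.8}
\end{equation}
in the sense of distributions. The first term on the right is taken to be $0$ where $u=0$.

Let $f$ have compact support. Solve $\Delta u=f$ on a compact interval containing the support, with $u=0$ at the ends. By \eqref{6.8},
\[
|u(t)|\leq\int\min(t,t')\,|f(t')|\,dt'\leq\|f\|.
\]
Next pair the equation with $tu$ and integrate by parts. The term $\int\langle D_0u,u\rangle$ vanishes, and so
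\begin{equation}
\sup|u|\leq\|f\|,\qquad\int t\,|Du|^2\,dt\leq\|f\|^2,\label{6.9}
\end{equation}
where $|Du|^2=\sum_{i=0}^3|D_iu|^2$.

These solutions converge as the interval exhausts $(0,\infty)$. Indeed they represent the functional $v\mapsto\int\langle f,v\rangle$ on an increasing family of subspaces, for the norm $(\int|Dv|^2)^{1/2}$. The functional is bounded uniformly, because $|v(t)|^2\leq t\int|D_0v|^2$. The limit $u=\Gamma f$ is linear in $f$ and satisfies \eqref{6.9}. So $\Gamma$ extends to all $f$ with $\|f\|<\infty$, and \eqref{6.9} still holds.

We look for $a=d^*\Gamma f$. By \eqref{6.7} the equation $\N(U+a)=0$ becomes
\begin{equation}
f=-\N(U)-\N(U)\times\Gamma f-Q(d^*\Gamma f).\label{6.10}
\end{equation}
We have $|d^*u|\leq C|Du|$, so \eqref{6.9} gives
\[
\|\N(U)\times\Gamma f\|\leq C\epsilon\|f\|,\qquad
\|Q(d^*\Gamma f)-Q(d^*\Gamma f')\|\leq C(\|f\|+\|f'\|)\,\|f-f'\|.
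\]
If $\epsilon_0$ is small, the right side of \eqref{6.10} is therefore a contraction of the ball $\|f\|\leq2\epsilon$. Let $f$ be its fixed point. Then $u=\Gamma f$ is $C^1$, so $f$ is continuous by \eqref{6.10}, and repeating this argument shows that $a$ is smooth. The bound \eqref{6.5} follows from \eqref{6.9}.

Now let $U$ be a separated model solution on $(t_1,t_2)$. There $\Delta$ preserves the splitting $\g=\z\oplus\z^\perp$. Let $w$ be the component of $u$ in $\z^\perp$, and put $E=\bigl(\sum_{i=1}^3|D_iw|^2\bigr)^{1/2}$. Then $a_0=\sum D_iw_i$, so that $|a_0|\leq CE$. By \eqref{6.4} we have $|w|\leq tE$, and \eqref{6.8} applied to $w$ gives
\[
E\leq t\,|w|''+t\,|f| .
\]

First suppose that $0<t_1<t_2<\infty$. Take a cut-off function $\chi\geq0$ supported in $[t_1,t_2]$ and equal to $1$ on $[2t_1,t_2/2]$, with $\int|(t\chi)''|\,dt\leq C$. Such a function is obtained by rescaling a fixed cut-off at each end, since $(t\chi)''=0$ where $\chi=1$. Then
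\[
\int\chi E\,dt\leq\int|(t\chi)''|\,|w|\,dt+\|f\|\leq C\epsilon .
\]
This is \eqref{6.6}. The cases $t_1=0$ and $t_2=\infty$ follow by monotone convergence. \hfill$\square$

\subsection*{Proof of Theorem B}

By \S3(b) we may suppose that each $c_p$ is orthogonal to the centre of $\fl_{p-1}$. Let $b_p=b_p^m$ be the orthogonal projection of $\tau^m$ to the centre of $\fl_p$. Then $b_r=\tau^m$, and \eqref{3.3} gives
\begin{equation}
(b_p-b_{p-1})/\ell_p\rightarrow c_p .\label{6.11}
\end{equation}
Consider the model solutions
\[
M^p=b_p+\sigma^p/t,\qquad 0\leq p\leq r .
\]
For $1\leq p\leq r$ choose, once and for all, a solution $T^p$ for the group $L_{p-1}$ joining $\sigma^{p-1}$ to $(c_p,\sigma^p)$. Let $\delta\leq1$ be an exponent in \eqref{2.4} which serves for all of them. Since $b_{p-1}$ is central in $\fl_{p-1}$, the quadruple
\[
R^p(t)=b_{p-1}+\ell_pT^p(\ell_pt)
\]
is also a solution.

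Fix a large number $K$. From now on $m$ is large in terms of $K$, and the constants are independent of both. The intervals
\[
J_p=\Bigl[\frac1{K\ell_p},\ \frac K{\ell_p}\Bigr],\qquad 1\leq p\leq r,
\]
are disjoint, in increasing order, and far apart on a logarithmic scale. By \eqref{2.4} and \eqref{6.11},
\begin{equation}
\begin{aligned}
t\,|R^p-M^{p-1}|&\leq CK^{-1}&&\text{for }K^{-1}\leq\ell_pt\leq2K^{-1},\\
t\,|R^p-M^p|&\leq CK^{-\delta}&&\text{for }K/2\leq\ell_pt\leq K .
\end{aligned}\label{6.12}
\end{equation}

Define $U$ to be $M^0$ before $J_1$, to be $M^p$ between $J_p$ and $J_{p+1}$, and to be $M^r$ after $J_r$. On $J_p$ take $U=R^p$, except on the two end pieces appearing in \eqref{6.12}. There we interpolate linearly, using a cut-off $\chi$ with $|\dot\chi|\leq C/t$. For any two solutions $R$ and $M$,
\[
\N\bigl(\chi R+(1-\chi)M\bigr)_i=\dot\chi\,(R_i-M_i)-\chi(1-\chi)\,Q(R-M)_i .
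\]
Only the difference of the solutions occurs here, and not the possibly large triples $b_p$. Hence \eqref{6.12} gives
\[
\epsilon=\|\N(U)\|\leq CK^{-\delta}.
\]

We next check that each $M^p$ is separated where it is used. The operators $\ad M^p_i$ preserve $[\fl_p,\fl_p]$ and $\fl_p^\perp$. On the first space $b_p$ acts trivially and $\sigma^p$ has no invariant vectors. Its Casimir operator is therefore at least $2$, which gives \eqref{6.4} there.

For the second space let $p\geq1$, and let $\alpha$ be a root of $G$ which is not a root of $L_p$. There is a $q\leq p$ such that $\alpha$ is a root of $L_{q-1}$ but not of $L_q$. By \eqref{6.11}, $\alpha(b_p)/\ell_q\rightarrow\alpha(c_q)\neq0$, so $|\alpha(b_p)|\geq\ell_p/C$. For $w\in\fl_p^\perp$ and $t\geq K/\ell_p$ it follows that
\[
\Bigl(\sum_i|[M^p_i,w]|^2\Bigr)^{1/2}\geq\Bigl(\frac{\ell_p}C-\frac Ct\Bigr)|w|\geq\frac{|w|}t ,
\]
provided that $K$ is large.

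The Lemma now gives a solution $S=U+a$. Enlarge each $J_p$ by a factor $2$ at both ends. On the complement of the enlarged intervals, \eqref{6.6} bounds the integral of $|a_0|$ by $C\epsilon$. On an enlarged interval $\int dt/t=2\log 2K$, so \eqref{6.5} and the Cauchy--Schwarz inequality apply. Altogether
\begin{equation}
\int_0^\infty|a_0|\,dt\leq CK^{-\delta}(\log K)^{1/2}.\label{6.13}
\end{equation}

In particular $S_0$ is integrable. By \eqref{6.5}, $t|a|$ has lower limit zero both at $0$ and at $\infty$. Also $U=b_0+\sigma/t$ near $0$, and $U=\tau^m+\sigma^r/t$ near $\infty$. So Proposition 2 applies, and
\[
\hol(S)\ \text{represents}\ \Theta_G(\tau^m,\sigma^r).
\]

Finally, $U_0$ vanishes outside the $J_p$, and on $J_p$ it is a cut-off of $\ell_pT_0^p(\ell_pt)$. By \eqref{2.4}, the part of $T^p_0$ which has been removed has integral at most $CK^{-\delta}$ in absolute value. Therefore $\hol(U)$ is within $CK^{-\delta}$ of $\hol(T^1)\cdots\hol(T^r)$. Combining this with \eqref{2.2} and \eqref{6.13}, we obtain
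\[
\limsup_{m\rightarrow\infty}\ \operatorname{dist}\Bigl(\Theta_G(\tau^m,\sigma^r),\ \hol(T^1)\cdots\hol(T^r)\,Z(L_r)\Bigr)\leq CK^{-\delta}(\log K)^{1/2}.
\]
The left side is independent of $K$. Letting $K\rightarrow\infty$ proves \eqref{3.4}. \hfill$\square$

\end{document}
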